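\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand\dk{\mathcal{DK}}
\newcommand\kk{\mathcal{K}}
\newcommand\oo{\mathbf{1}}
\newcommand\z{\mathbb{Z}}
\newcommand\sss{\mathcal{S}}
\newcommand\ca{\mathcal{A}}
\newcommand\cb{\mathcal{B}}
\newcommand\ce{\mathcal{E}}
\newcommand\cf{\mathcal{F}}
\newcommand\cp{\mathcal{P}}
\newcommand\red{\mathrm{red}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\id{id}

\begin{document}

\title{On weights of $K$-motives and negative $K$-groups:\\
a short proof via a ghost lemma}
\author{Claude}
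\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bondarko and Luzgarev bounded the Chow weights of the $K$-motives $f_*(\oo_Y)$
over excellent schemes, and deduced vanishing, support, and detection statements
for negative homotopy invariant $K$-groups. We give a short proof of all five
assertions of their theorem, under the original hypotheses. The geometric input
is still Gabber's local uniformization; what changes is the passage from local to
global. We compose $d+1$ alterations of a scheme of dimension $d$, and a ghost
lemma shows that the resulting base change morphism for an open direct image
factors through a ``piecewise constant'' object. After that one can argue by
induction on dimension, just as if regular alterations existed globally.
\end{abstract}

\tableofcontents

\section*{Introduction}

A question of Ch. Weibel \cite{weibel} predicts that a noetherian scheme of
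dimension $d$ has no $K$-groups in degrees below $-d$. This was proved for
varieties of characteristic zero in \cite{chsw}. S. Kelly \cite{kelly} used
Gabber's local uniformization to prove it up to $p$-torsion for quasi-excellent
schemes of characteristic $p$. M. Kerz and F. Strunk \cite{ks} then found a short
proof for the homotopy invariant theory $KH$, based on flattening, and the question
itself was settled in \cite{kst}.

The main theorem of M. Bondarko and A. Luzgarev \cite[Theorem 3.3.1]{bl} refines
this vanishing. It concerns $\kk_*=KH_*\otimes\Lambda$, where the residue
characteristics are inverted in $\Lambda\subset\mathbb Q$, and the categories
$\dk(-)$ of modules over the corresponding motivic spectrum. For a morphism
$f\colon Y\to X$ of excellent schemes it says that the weights of $f_*(\oo_Y)$ are
at least $-\dim Y$, and that this bound improves by $r$ when a suitable closed
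subset of dimension less than $r$ is removed from $Y$. If $f$ is of finite type,
the theorem also bounds the weights from above, and shows that lower bounds can be
tested on regular affine schemes of small dimension. The papers \cite{ks} and
\cite{kst} do not address these further assertions, and the only proof of the whole
theorem that we have found in the literature is the original one.

The difficulty is that the regular schemes provided by local uniformization are not
proper over the scheme one starts with. In \cite{bl} it is overcome by refining
Gabber's induction on the codimension of a bad locus \cite[Exp. XIII, \S3]{ilo};
see \cite[\S4.2]{cd}, \cite[\S6.2]{cdet}, and \cite[Appendix]{ruimy} for other
motivic versions of that argument. The refinement uses Gabber's dimension
functions, a lemma in thirteen parts, a double induction, localization at each
prime, and a theorem that detects envelopes by homological functors. One more
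double induction is then needed to compare various envelopes.

We replace all of this by means of two observations. Here is the first. Let
$j\colon U\to S$ be a dense open immersion. Local uniformization gives an
alteration $p\colon S'\to S$ such that the base change morphism
$p^*j_*\oo\to j'_*\oo$ factors, Nisnevich locally on $S'$, through an object built
from the unit objects of subschemes. On a scheme of dimension $d$, a composite of
$d+1$ morphisms with this local property has the property globally. So it suffices
to alter $d+1$ times (Proposition \ref{pfact}). This factorization is less precise
than the envelope statements of \cite[\S3.2]{bl}. The second observation is that it
nevertheless gives every bound in the main theorem, by two short inductions on
dimension.

Some of the ideas are borrowed. The nilpotence argument is a variant of the ghost
lemma; see \cite{christensen}. B. Bhatt \cite{bhatt} iterated covers in the same
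way to pass from vanishing on cohomology sheaves to vanishing in a derived
category. The comparison of a scheme with its alteration modulo smaller dimensions
is standard; cf. \cite[Proposition 4.5.1]{bl} and \cite{ks}. The plan of deducing
weight bounds from an envelope statement for the cone of $v_!\oo\to v_*\oo$ belongs
to Bondarko and Luzgarev.

The paper is organized as follows. In \S\ref{sprel} we prove two lemmas on
triangulated categories, list the published properties of $K$-motives that we use,
and define weights. In \S\ref{salt} we state Gabber's theorem and prove the
factorization described above. In \S\ref{sbound} we deduce the main theorem
(Theorem \ref{tmain}).

\section{Preliminaries: envelopes, $K$-motives, and their weights}\label{sprel}

This section contains standard material: triangulated categories in \S\ref{stri},
$K$-motives in \S\ref{skmot}, and weights in \S\ref{sweights}. None of it depends
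on any form of resolution of singularities.

\subsection{Conventions and two auxiliary lemmas}\label{stri}

We fix a set of primes $\sss$ and put $\Lambda=\z[\sss^{-1}]$. All our schemes are
\emph{$\Lambda$-nice} in the sense of \cite{bl}: they are noetherian, separated,
excellent, and of finite dimension, and every prime outside $\sss$ is invertible on
them. In particular, all morphisms are separated. Smooth morphisms are assumed to
be of finite type, and $\dim\emptyset=-1$.

For classes $\ca,\cf$ of objects of a triangulated category, $\ca*\cf$ is the class
of those $N$ that fit into a distinguished triangle $A\to N\to F\to A[1]$ with
$A\in\ca$ and $F\in\cf$. This operation is associative by the octahedral axiom. A
class $\ce$ is \emph{extension-closed} if $0\in\ce$ and $\ce*\ce\subset\ce$. The
\emph{extension-closure} of a class is the smallest extension-closed class
containing it. Its \emph{envelope} is the smallest such class that is also closed
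under retracts. A morphism \emph{factors through $\ce$} if it factors through some
object of $\ce$.

\begin{lem}\label{lcomp}
Let $\ce$ be extension-closed, let $A\xrightarrow{u}B\xrightarrow{v}C\to A[1]$ be
a distinguished triangle, and let $K\xrightarrow{a}B\xrightarrow{b}L$ be morphisms.
If $va$ and $bu$ factor through $\ce$, then so does $ba$.
\end{lem}
\begin{proof}
Write $va$ as $K\to E_1\to C$ and $bu$ as $A\to E_2\to L$, with $E_1,E_2\in\ce$.
The homotopy pullback $B_1$ of $B\to C\leftarrow E_1$ (see \cite[\S1.4]{neeman})
fits into a distinguished triangle $A\to B_1\to E_1$ whose first arrow lifts $u$,
and $a$ lifts to $B_1$. The homotopy pushout $B_2$ of $B_1\leftarrow A\to E_2$ fits
into a distinguished triangle $E_2\to B_2\to E_1$, and $B_1\to B\to L$ extends to
$B_2$. Thus $ba$ factors through $B_2\in\ce$.
\end{proof}

\begin{lem}\label{lstar}
Let $\ca$ and $\cf$ be extension-closed, and assume that $\Hom(A,F[1])=0$ for all
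$A\in\ca$ and $F\in\cf$. Then every object of the envelope of $\ca\cup\cf$ is a
retract of an object of $\ca*\cf$.
\end{lem}
\begin{proof}
All distinguished triangles $F\to N\to A\to F[1]$ split, so
$\cf*\ca\subset\ca*\cf$. By associativity, $\ca*\cf$ is extension-closed. The
retracts of its objects also form an extension-closed class: if $N$ is an extension
of $N''$ by $N'$, then $N\oplus R'\oplus R''$ is an extension of $N''\oplus R''$ by
$N'\oplus R'$.
\end{proof}

\subsection{On the properties of $K$-motives that we use}\label{skmot}

Let $\dk(S)$ be the homotopy category of modules over the $K$-theory spectrum
$\mathrm{KGL}_S$ \cite[\S13.3]{cd}, with the primes of $\sss$ inverted. It is a
$\Lambda$-linear triangulated category, with unit object $\oo_S$, and
$\dk(\emptyset)=0$.

\begin{theo}\label{tform}
These categories have the following properties.
\begin{enumerate}
\item\label{ifun} There are exact adjoint functors $f^*\dashv f_*$ for every
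morphism $f$, and $f_!\dashv f^!$ for $f$ of finite type; we have $f^*\oo=\oo$.
There is a transformation $f_!\to f_*$, invertible if $f$ is proper. All these
data are compatible with composition. For an open immersion $j$ we have $j^!=j^*$
and $j^*j_*\cong\id$, and $j_!\to j_*$ is the counit $j_!j^*j_*\to j_*$.

\item\label{ibc} Let $f$ and $g$ have the same target, with $g$ of finite type, and
let $f',g'$ be their base changes along each other. Then
$f^*g_!\cong g'_!f'^*$. If $g$ is smooth, then $g^!\cong g^*$, and the base change
morphism $g^*f_*\to f'_*g'^*$ is invertible.

\item\label{iloc} For a closed immersion $i$ with open complement $j$ we have
$i^*i_*\cong\id$ and functorial distinguished triangles
\[ j_!j^*M\to M\to i_*i^*M,\qquad i_*i^!M\to M\to j_*j^*M. \]
In particular, $\dk(S)$ is equivalent to $\dk(S_\red)$.

\item\label{ipur} For a closed immersion $i$ of regular schemes, $i^!\oo\cong\oo$.

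\item\label{itr} Let $p\colon S'\to S$ be a finite morphism of regular schemes such
that $p_*\mathcal O_{S'}$ is free of rank $m$. Then there is a morphism
$p_*\oo_{S'}\to\oo_S$ whose composite with the unit $\oo_S\to p_*\oo_{S'}$ is
$m\cdot\id_{\oo_S}$.

\item\label{ik} There are isomorphisms
$\Hom(\oo_S[k],\oo_S)\cong\kk_k(S)=KH_k(S)\otimes\Lambda$, compatible with
pullbacks. These groups vanish if $S$ is regular and $k<0$.
\end{enumerate}
\end{theo}

For assertions \ref{ifun}--\ref{iloc} see Theorem 2.4.50 and Corollary 13.3.3 of
\cite{cd}; no twists appear because $\mathrm{KGL}$ is oriented and periodic
\cite[\S13.2]{cd}. Assertions \ref{ipur} and \ref{itr} are Theorem 13.6.3 and
Proposition 13.7.6 of \cite{cd}, and assertion \ref{ik} comes from
\cite[Theorem 2.20]{cis}. These sources treat integral coefficients. The statements
persist after inverting $\sss$, since the four functors preserve coproducts. The
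same facts are the starting point of \cite{bl}.

For a morphism $v\colon V\to X$ of finite type we put
\[ M_!(V)=v_!\oo_V,\qquad M_*(V)=v_*\oo_V. \]
These objects of $\dk(X)$ depend only on $V_\red$. For an open $O\subset V$ there is
a distinguished triangle
\begin{equation}\label{eloc}
M_!(O)\to M_!(V)\to M_!(V\setminus O).
\end{equation}

The Borel--Moore groups of a scheme $Q$ of finite type over $Y$ are defined as
$\kk^{BM,Y}_k(Q)=\Hom_{\dk(Y)}(M_!(Q)[k],\oo_Y)$. If $Q$ is smooth over $Y$, then
Theorem \ref{tform}(\ref{ibc}, \ref{ik}) identifies them with $\kk_k(Q)$,
compatibly with restriction to open subschemes. For any $f\colon Y\to X$ and any
$P$ of finite type over $X$, adjunction and base change give
\begin{equation}\label{ebm}
\Hom_{\dk(X)}(M_!(P)[k],f_*\oo_Y)\cong\kk^{BM,Y}_k(P\times_XY).
\end{equation}

\subsection{A recollection on weights}\label{sweights}

\begin{defi}\label{dw}
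The class $\dk(X)_{\ge n}$ consists of those $M$ for which $\Hom(M_!(P)[k],M)=0$
for all $P$ of finite type over $X$ and all $k<n$. The class $\dk(X)_{\le n}$
consists of the objects that have no non-zero morphisms into objects of
$\dk(X)_{\ge n+1}$.
\end{defi}

These are the classes of the Chow weight structure of \cite{bl}, as described in
Theorem 2.1.2(I.2) and Propositions 1.3.5 and 2.3.1 of that paper. We will not use
the fact that they form a weight structure. It is clear that they are closed under
extensions and retracts, and that $M_!(P)[k]\in\dk(X)_{\le n}$ for $k\le n$.

\begin{lem}\label{lw}
\begin{enumerate}
\item\label{iwfun} The classes $\dk(-)_{\ge n}$ are preserved by $f_*$ for every
$f$, and by $j^*$ for every open immersion $j$.
\item\label{iwreg} If $V$ is regular and of finite type over $X$, then
$M_*(V)\in\dk(X)_{\ge0}$.
\end{enumerate}
\end{lem}
\begin{proof}
\ref{iwfun}. The left adjoints $f^*$ and $j_!$ preserve objects of the form
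$M_!(P)$.

\ref{iwreg}. By assertion \ref{iwfun} we may take $X=V$. We must show that
$\Hom(M_!(P)[k],\oo_V)=0$ for $k<0$ and $\pi\colon P\to V$ of finite type. By
(\ref{eloc}) and noetherian induction, we may assume that $P$ is regular and affine
and maps into an affine open subset of $V$. Then $\pi$ is a closed immersion of
regular schemes followed by a smooth morphism. Hence $\pi^!\oo_V\cong\oo_P$, and our
group is $\kk_k(P)=0$.
\end{proof}

\section{On open direct images ``after an alteration''}\label{salt}

In \S\ref{sunif} we put local uniformization into a form suited to
$\Lambda$-coefficients. In \S\ref{sghost} we turn it into a global statement; this
is the central step of the paper.

\subsection{Local uniformization and split alterations}\label{sunif}

We call a morphism $p\colon S'\to S$ of finite type \emph{generically finite} if
the generic points of $S'$ are exactly the points lying over generic points of $S$.
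In this case the preimage of a dense open subset is dense, and $\dim S'\le\dim S$
by the dimension inequality.

\begin{theo}[Gabber]\label{tgab}
Let $S$ be an integral scheme and $U\subset S$ a dense open subset. Then there is a
commutative square of morphisms of finite type
\begin{equation}\label{esq}
\begin{CD}
W'@>{\nu}>>S'\\
@V{q}VV@VV{p}V\\
W@>{\rho}>>S
\end{CD}
\end{equation}
with the following properties.
\begin{enumerate}
\item[(a)] The scheme $W$ is regular, $\rho$ is generically finite, and
$W\setminus\rho^{-1}(U)$ is the support of a strict normal crossings divisor.
\item[(b)] The morphism $\nu$ is a Nisnevich cover.
\item[(c)] The scheme $S'$ is integral, and $p$ is proper and generically finite.
\end{enumerate}
Given a prime $l$ invertible on $S$, one can take $p$ of generic degree prime
to $l$.
\end{theo}

The morphism $\rho$ is provided by Theorem 1.1 of Exp.~VII and Theorem 1.1 of
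Exp.~IX in \cite{ilo}. Its refinement $p\nu$ is provided by Theorems 3.2.1 and
3.2.3 of Exp.~II; cf. also \cite[\S2]{kelly} and \cite[Lemma 6.2.8]{cdet}. We have
replaced each covering family by a finite disjoint union of affine schemes.

\begin{defi}
A \emph{split alteration} is a proper generically finite morphism $p\colon S'\to S$
such that the unit $\oo_S\to p_*\oo_{S'}$ has a left inverse over some dense open
subset of $S$. The schemes $S$ and $S'$ may be reducible.
\end{defi}

Split alterations are closed under composition. Indeed, if $p\colon S'\to S$ splits
over $O$ and $p'\colon S''\to S'$ splits over $O'$, then $pp'$ splits over the dense
open subset $O\setminus p(S'\setminus O')$.

\begin{coro}\label{cgab}
For any scheme $S$ and any dense open $U\subset S$ there is a square (\ref{esq})
that satisfies (a) and (b), and in which $p$ is a split alteration.
\end{coro}
\begin{proof}
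Taking a disjoint union over the reduced irreducible components, we may assume that
$S$ is integral. Choose one square as in Theorem \ref{tgab}, and let $m$ be the
degree of its morphism $p$. For each prime $l\notin\sss$ dividing $m$ choose another
square, of degree prime to $l$. Let (\ref{esq}) be the disjoint union of these
finitely many squares over $S$. Over a small dense open subset of $S$, Theorem
\ref{tform}(\ref{itr}) applies to each component of $S'$. The degrees generate the
unit ideal of $\Lambda$, so a linear combination of the resulting morphisms is the
required left inverse.
\end{proof}

\subsection{A ``ghost lemma'' and its application}\label{sghost}

We fix an integer $d\ge0$.

\begin{defi}
The class $\cp_d(S)$ of \emph{piecewise constant} objects of $\dk(S)$ is the
extension-closure of the objects $t_!\oo_T[k]$, where $t\colon T\to S$ is an
immersion and $0\le k\le d$. A morphism in $\dk(S)$ is a \emph{ghost} if its
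pullback to some Nisnevich cover $\widetilde S\to S$ factors through
$\cp_d(\widetilde S)$.
\end{defi}

The classes $\cp_d(-)$ are preserved by $t_!$ for every immersion $t$. By base
change they are preserved by all pullbacks; hence every pullback of a ghost is a
ghost.

\begin{lem}\label{lghost}
If $\dim S<n$, then any composite $M_0\to M_1\to\dots\to M_n$ of $n$ ghosts in
$\dk(S)$ factors through $\cp_d(S)$.
\end{lem}
\begin{proof}
We use induction on $n$. There is nothing to prove if $S$ is empty, and this covers
the case $n=0$. Otherwise write the composite as
$M_0\xrightarrow{a}M_{n-1}\xrightarrow{b}M_n$.

A Nisnevich cover has a section over a dense open subset. So there is a dense open
immersion $u\colon O\to S$ such that $u^*(b)$ factors through $\cp_d(O)$. Let
$i\colon Z\to S$ be the complement. Since $\dim Z<n-1$, the morphism $i^*(a)$
factors through $\cp_d(Z)$ by induction. Now consider the triangle
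\[ u_!u^*M_{n-1}\to M_{n-1}\to i_*i^*M_{n-1}. \]
The composite of $a$ with its second arrow factors through $i_*i^*(a)$. The
composite of its first arrow with $b$ factors through $u_!u^*(b)$. Thus both factor
through $\cp_d(S)$, and Lemma \ref{lcomp} applies.
\end{proof}

The next computation is well known; cf. \cite[Remark 3.4.3(4)]{bl}.

\begin{lem}\label{lsnc}
Let $W$ be regular of dimension at most $d$, and let $j$ be the open immersion
complementary to a strict normal crossings divisor $D_1\cup\dots\cup D_m$. Then
$j_*\oo\in\cp_d(W)$.
\end{lem}
\begin{proof}
For $I\subset\{1,\dots,m\}$ let $i_I\colon D_I=\bigcap_{a\in I}D_a\to W$ be the
inclusion, with $D_\emptyset=W$. Since $D_I$ is empty for $|I|>d$, it suffices to
show that $j_*\oo$ lies in the extension-closure of the $i_{I*}\oo[|I|]$.

This is clear for $m=0$. For $m>0$ put
$W^\circ=W\setminus(D_1\cup\dots\cup D_{m-1})$. Apply Theorem
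\ref{tform}(\ref{iloc}, \ref{ipur}) to $D_m\cap W^\circ\subset W^\circ$ and take the
direct image to $W$. We obtain a distinguished triangle
\[ M_*(W^\circ)\to j_*\oo\to M_*(D_m\cap W^\circ)[1] \]
in $\dk(W)$. Induction on $m$, applied on $W$ and on $D_m$, takes care of its outer
terms.
\end{proof}

Now fix a dense open subset $U\subset S$. For an $S$-scheme $T$ let
$j_T\colon U_T\to T$ be the preimage of $U$, and put $J_T=j_{T*}\oo$. By adjunction,
a morphism into $J_T$ is the same thing as a morphism into $\oo$ over $U_T$. So for
an $S$-morphism $g\colon T'\to T$ there is a unique morphism
\[ \beta_g\colon g^*J_T\to J_{T'} \]
that restricts to the identity of $\oo$ over $U_{T'}$. It is the base change
morphism, and hence is invertible for \'etale $g$. By uniqueness,
\begin{equation}\label{ebeta}
\beta_{gh}=\beta_h\circ h^*(\beta_g).
\end{equation}

\begin{pr}\label{pfact}
If $\dim S\le d$, then there is a split alteration $p\colon S'\to S$ such that
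$\beta_p$ factors through $\cp_d(S')$.
\end{pr}
\begin{proof}
First take a square (\ref{esq}) as in Corollary \ref{cgab}. By (\ref{ebeta}),
\[ \beta_\nu\circ\nu^*(\beta_p)=\beta_q\circ q^*(\beta_\rho). \]
Since $\beta_\nu$ is invertible, $\nu^*(\beta_p)$ factors through $q^*J_W$. This
object lies in $\cp_d(W')$ by Lemma \ref{lsnc}. Thus $\beta_p$ is a ghost.

The subset $U_{S'}$ is dense in $S'$, and $\dim S'\le d$, so we can repeat the
construction. We get a tower of split alterations
\[ S_{d+1}\xrightarrow{p_{d+1}}S_d\to\dots\xrightarrow{p_1}S_0=S \]
in which every $\beta_{p_a}$ is a ghost. Now let $p$ be the composite of the tower.
By (\ref{ebeta}), $\beta_p$ is the composite of the pullbacks of these $d+1$ ghosts
to $S_{d+1}$. Lemma \ref{lghost} finishes the proof.
\end{proof}

\section{Bounding weights and negative $\kk$-groups}\label{sbound}

In \S\ref{scone} we use Proposition \ref{pfact} to show that $M_!(V)$ and $M_*(V)$
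differ by motives of smaller dimension. In \S\ref{sdec} we deduce that the low
weights of these objects come from schemes of small dimension. The main theorem
follows in \S\ref{smain}.

\subsection{On the cone of $M_!(V)\to M_*(V)$}\label{scone}

We fix a base $X$. For $V$ of finite type over $X$, let $\delta(V)$ be the least
dimension of a proper $X$-scheme that contains $V$ as a subscheme. Such schemes
exist by Nagata's compactification theorem, and by passing to the closure we may
assume that $V$ is open and dense in one of dimension $\delta(V)$. It follows that
$\dim V\le\delta(V)$, and that $\delta$ does not increase on passing to subschemes.
Moreover, $\delta(Z)<\delta(V)$ if $Z$ is closed and nowhere dense in a non-empty
$V$.

Let $C(V)$ be a cone of $M_!(V)\to M_*(V)$. Let $\cb_d$ be the envelope in $\dk(X)$
of the objects
\begin{equation}\label{eb}
M_!(P)[k]\quad\text{with}\quad\delta(P)<d\quad\text{and}\quad\delta(P)-d<k\le d.
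\end{equation}
Note that $\cb_d$ contains both $\cb_{d-1}$ and $\cb_{d-1}[-1]$.

\begin{pr}\label{pcone}
If $\delta(V)\le d$, then $C(V)\in\cb_d$.
\end{pr}
\begin{proof}
We use induction on $d$. For $d=-1$ the scheme $V$ is empty. Let $d\ge0$, and choose
a dense open immersion $j\colon V\to S$, where $\sigma\colon S\to X$ is proper and
$\dim S\le d$. Let $i$ be the complementary closed immersion. Consider the exact
functor
\[ \partial=\sigma_*i_*i^*j_*\colon\dk(V)\to\dk(X). \]
By Theorem \ref{tform}(\ref{ifun}, \ref{iloc}), $\partial M$ is a cone of
$(\sigma j)_!M\to(\sigma j)_*M$. Hence $\partial(h_*\oo_Z)\cong C(Z)$ for every
proper $h\colon Z\to V$.

Take $p\colon S'\to S$ as in Proposition \ref{pfact}, with $U=V$. Let
$g\colon V'\to V$ be its restriction over $V$, and let
$\eta\colon\oo_V\to g_*\oo_{V'}$ be the unit.

\emph{Step 1: $\partial(\eta)\colon C(V)\to C(V')$ factors through $\cb_d$.}
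The morphism $j_*(\eta)\colon J_S\to j_*g_*\oo_{V'}=p_*J_{S'}$ is the adjoint of
$\beta_p$, since both restrict to $\eta$ over $V$. So it factors through
$p_*\cp_d(S')$. By base change, the functor $\sigma_*i_*i^*p_*$ sends a generator
$t_!\oo_T[k]$ of $\cp_d(S')$ to $M_!(T\setminus V')[k]$. Here $0\le k\le d$. Also
$\delta(T\setminus V')<d$, because $S'\setminus V'$ is proper over $X$ and of
dimension less than $d$. Thus this functor sends $\cp_d(S')$ into $\cb_d$.

\emph{Step 2: descent to $V$.}
Choose a dense open immersion $u\colon O\to V$ such that $u^*(\eta)$ has a left
inverse. Put $Z=V\setminus O$ and $Z'=g^{-1}(Z)$. These are nowhere dense in $V$ and
$V'$, respectively, so $C(Z)$ and $C(Z')$ lie in $\cb_{d-1}$ by induction.
Localization gives a morphism of distinguished triangles
\[
\begin{CD}
A@>>>C(V)@>>>C(Z)\\
@V{a}VV@VV{\partial(\eta)}V@VVV\\
A'@>>>C(V')@>>>C(Z')
\end{CD}
\]
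in which $a=\partial(u_!u^*\eta)$ has a left inverse $b$.

We apply Lemma \ref{lcomp} to $a$, $b$, and the triangle $C(Z')[-1]\to A'\to C(V')$.
The composite $A\to C(V')$ factors through $\cb_d$ by Step 1, and the object
$C(Z')[-1]$ itself lies in $\cb_d$. Therefore $\id_A=ba$ factors through $\cb_d$;
that is, $A\in\cb_d$. The upper row now gives $C(V)\in\cb_d$.
\end{proof}

\subsection{Low weights come from small dimensions}\label{sdec}

For $e,n\in\z$ let $\ca_{e,n}$ be the extension-closure in $\dk(X)$ of the objects
\begin{equation}\label{ea}
M_!(P)[-s]\quad\text{with $P$ regular and affine},\quad s>n,\quad\delta(P)+s\le e.
\end{equation}
If $e=n$, then all these $P$ are empty, and so $\ca_{e,e}=0$.

\begin{coro}\label{cdec}
If $\delta(V)\le e$, then for every $n$ each of $M_!(V)$ and $M_*(V)$ is a retract
of an object of $\ca_{e,n}*\dk(X)_{\ge-n}$.
\end{coro}
\begin{proof}
Let $\ce$ be the envelope of $\ca_{e,n}\cup\dk(X)_{\ge-n}$. By Definition \ref{dw},
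Lemma \ref{lstar} applies to these two classes. So it suffices to prove the
following claim, and then to take $d=e$ and $s=0$:
\[ M_!(V)[-s],\ M_*(V)[-s]\in\ce\quad\text{whenever }\delta(V)\le d,\ s\in\z,
\text{ and }d+s\le e. \]
We use induction on $d$, the case $d=-1$ being trivial.

A generator (\ref{eb}) of $\cb_d$ satisfies $\delta(P)<d$ and
$\delta(P)+(s+1-k)\le d+s\le e$. By induction, $\ce$ therefore contains
$\cb_d[-s-1]$ and $\cb_d[-s]$. By Proposition \ref{pcone} it contains $C(V)[-s-1]$
and $C(V)[-s]$. Hence for every $V$ with $\delta(V)\le d$ we have
\begin{equation}\label{eiff}
M_!(V)[-s]\in\ce\iff M_*(V)[-s]\in\ce.
\end{equation}

It remains to verify the left-hand condition. The scheme $V_\red$ has a dense open
subscheme that is regular and affine. By (\ref{eloc}) and induction, we may replace
$V$ by this subscheme. If $s>n$, then $M_!(V)[-s]\in\ca_{e,n}$. If $s\le n$, then
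$M_*(V)[-s]\in\dk(X)_{\ge-n}$ by Lemma \ref{lw}(\ref{iwreg}), and we apply
(\ref{eiff}).
\end{proof}

\subsection{The theorem of Bondarko and Luzgarev}\label{smain}

The assertions below are numbered as in \cite[Theorem 3.3.1]{bl}.

\begin{theo}\label{tmain}
Consider a morphism $f\colon Y\to X$ of $\Lambda$-nice schemes, not necessarily of
finite type. Put $d=\dim Y$, and fix an integer $r$ with $0\le r\le d$.

\noindent I.
\begin{enumerate}
\item The object $f_*\oo_Y$ lies in $\dk(X)_{\ge-d}$.

\item For some closed $Z\subset Y$ with $\dim Z\le r-1$, the restriction
$f'\colon Y\setminus Z\to X$ of $f$ satisfies
$f'_*\oo_{Y\setminus Z}\in\dk(X)_{\ge r-d}$.

\item Suppose that $f$ is of finite type, and that $Y$ has an $X$-compactification
of dimension $\overline d$. Then $f_*\oo_Y\in\dk(X)_{\le\overline d}$ and
$f_!\oo_Y\in\dk(X)_{\ge-\overline d}$.
\end{enumerate}

\noindent II.
\begin{enumerate}
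\item Let $V$ be smooth over $X$, and let $U\subset V$ be open. Then
$\kk_s(V\times_XY)=0$ for $s<-d$, and the restriction map
$\kk_{-d}(V\times_XY)\to\kk_{-d}(U\times_XY)$ is surjective.

\item Let $f$ and $\overline d$ be as in I.3. Suppose that
$\kk^{BM,Y}_{-s}(P\times_XY)=0$ whenever $r<s\le d$ and $P$ is a regular affine
scheme of finite type over $X$ with $\dim P\le\overline d-s$. Then this group
vanishes for all $s>r$ and all $P$ of finite type over $X$. (The converse is
trivial.)
\end{enumerate}
\end{theo}

\begin{proof}
I.1, I.2. The first assertion is the case $r=0$ of the second. To prove the second,
apply Corollary \ref{cdec} over the base $Y$, with $V=Y$, $e=d$, and $n=d-r$. We
find that $\oo_Y$ is a retract of the middle term of a distinguished triangle
$A\to N\to F$ with $A\in\ca_{d,d-r}$ and $F\in\dk(Y)_{\ge r-d}$.

The object $A$ is built from finitely many generators (\ref{ea}), and each of them
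has $\delta(P)\le d-s\le r-1$. Embed each of these $P$ into a proper $Y$-scheme of
dimension at most $r-1$, and let $Z\subset Y$ be the union of the images of these
proper schemes. Then $Z$ is closed and $\dim Z\le r-1$. For
$u\colon Y\setminus Z\to Y$ we have $u^*A=0$ by base change. So $\oo_{Y\setminus Z}$
is a retract of $u^*F$, and Lemma \ref{lw}(\ref{iwfun}) gives the result.

I.3. We have $\delta(Y)\le\overline d$. By Proposition \ref{pcone},
$C(Y)\in\cb_{\overline d}\subset\dk(X)_{\le\overline d}$. Since $M_!(Y)$ also lies in
$\dk(X)_{\le\overline d}$, the triangle $M_!(Y)\to M_*(Y)\to C(Y)$ gives the first
bound. The second bound is Corollary \ref{cdec} with $e=n=\overline d$.

II.1. By I.1 and (\ref{ebm}), we have $\kk^{BM,Y}_s(P\times_XY)=0$ for all $s<-d$
and all $P$ of finite type over $X$. Taking $P=V$ gives the vanishing. The triangle
(\ref{eloc}) gives an exact sequence
\[ \kk_{-d}(V\times_XY)\to\kk_{-d}(U\times_XY)\to
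\kk^{BM,Y}_{-d-1}((V\setminus U)\times_XY), \]
and its last term is zero.

II.2. Put $M=f_*\oo_Y$. We claim that $\Hom(M_!(P)[-s],M)=0$ for every generator
(\ref{ea}) of $\ca_{\overline d,r}$. For $s\le d$ this follows from (\ref{ebm}) and
the hypothesis, since $\dim P\le\delta(P)\le\overline d-s$. For $s>d$ it follows
from I.1. Hence $\Hom(A,M)=0$ for all $A\in\ca_{\overline d,r}$.

By Corollary \ref{cdec}, $M$ is a retract of the middle term of a distinguished
triangle $A\to N\to F$ with $A\in\ca_{\overline d,r}$ and $F\in\dk(X)_{\ge-r}$. The
retraction $N\to M$ vanishes on $A$, and so it factors through $F$. Thus $M$ is a
retract of $F$, and $M\in\dk(X)_{\ge-r}$. By (\ref{ebm}), this is the required
vanishing.
\end{proof}

\begin{rema}
\begin{enumerate}
\item Apart from standard facts on schemes and triangulated categories, the proof
rests on Theorems \ref{tform} and \ref{tgab} alone. Both are inputs of \cite{bl} as
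well, although the normal crossings clause of Gabber's theorem is not needed there.
We have not assumed that direct images preserve compact objects, or that weight
decompositions exist. The compactness of $M_*(V)$ is instead a consequence of
Proposition \ref{pcone}, since all the $M_!(P)$ are compact.

\item The auxiliary envelopes of \cite[\S3.2]{bl} have the finer restriction
$k\le d-\delta(P)$, for their dimension function $\delta$, where (\ref{eb}) has
$k\le d$. We do not reprove that refinement. The main theorem does not need it: the
upper bound on $k$ is used only in I.3. Giving it up lets us work with the classes
$\cp_d(-)$, which are stable under arbitrary pullbacks, and so lets us apply the
ghost lemma on the single scheme $S_{d+1}$.

\item Resolution theorems in positive and mixed characteristic have recently been
announced; we know them only through the account in
\cite[Introduction and \S4.2.2]{zhang}, and do not use them. Whenever a pair $(S,U)$
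has a proper resolution with strict normal crossings boundary, Proposition
\ref{pfact} follows from Lemma \ref{lsnc} directly. Such a much stronger input would
save Corollary \ref{cgab}, Lemma \ref{lghost}, and the tower; \S\ref{sbound} would
stay as it is.
\end{enumerate}
\end{rema}

\end{document}
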